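\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\DeclareMathOperator*{\EE}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the generalized Samorodnitsky\\ noisy function inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Samorodnitsky's inequality bounds the $q$-norm of a noisy nonnegative function
by the geometric mean of the $q$-norms of its conditional expectations:
\[
\log\|T_\rho f\|_q\le \EE_{S\sim\lambda}\log\|\EE(f|S)\|_q\;.
\]
Abawonse, H\k{a}z{\l}a and O'Donnell found the best $\lambda$ for every finite
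product space and every real $q\in[2,\infty]$, along with the equality cases in
one variable. We give a short proof of their theorem in full generality.
The one-variable inequality, which carries all the difficulty, comes down to the
triangle inequality in $L^{q-1}$ of the measure with density $f$, followed by
H\"older's inequality.
\end{abstract}

\section{Introduction}

Samorodnitsky~\cite{Sam19} discovered that the effect of noise on a nonnegative
function on the boolean cube can be bounded by the effect of averaging out a
random set of coordinates. This comparison has been useful in coding theory,
where it turns guarantees for the erasure channel into guarantees for other
channels~\cite{HSS21}. In~\cite{Sam20} he obtained its sharp form for integer
$q\ge 2$ and for $q=\infty$. Abawonse, H\k{a}z{\l}a and O'Donnell~\cite{AHO25}
then extended the sharp form to all real $q\ge2$ and all finite product spaces.
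The purpose of this paper is to give a much simpler proof of their result.

Throughout, $\mu$ is a fully supported probability distribution on a finite set
$\Omega$ with $|\Omega|\ge 2$. We write $\mu^*\coloneqq\min_x\mu(x)$ and
$k\coloneqq1/\mu^*$. For $q\in[2,\infty]$ and $\rho\in(0,1)$, let
\begin{equation}\label{eq:lambda}
\lambda=\lambda(q,\mu^*,\rho)\coloneqq
\begin{cases}
\frac1{q-1}\log_k\Bigl(\frac1k(1-\rho+\rho k)^q+\bigl(1-\frac1k\bigr)(1-\rho)^q\Bigr)
&\text{if $q<\infty$,}\\[4pt]
\log_k(1-\rho+\rho k)&\text{if $q=\infty$.}
\end{cases}
\end{equation}
In one variable, the noise operator is $T_\rho f=\rho f+(1-\rho)\EE f$.
The notation for $n$ variables is explained in Section~\ref{sec:induction}.

\begin{theorem}[{\cite[Theorem 1]{AHO25}}]\label{thm:main}
Let $q\in[2,\infty]$ and $\rho\in(0,1)$. Then $0<\lambda<1$, and every
nonnegative $f:\Omega\to\mathbb{R}$ satisfies
\begin{equation}\label{eq:one}
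\|T_\rho f\|_q\le\|f\|_1^{1-\lambda}\|f\|_q^{\lambda}\;.
\end{equation}
Equality holds exactly for the constants and for the nonnegative multiples of the
indicator of a point $x^*$ with $\mu(x^*)=\mu^*$. Furthermore, for every $n$,
every nonnegative $f:\Omega^n\to\mathbb{R}$ satisfies
\begin{equation}\label{eq:many}
\log\|T_\rho f\|_q\le\EE_{S\sim\lambda}\log\|\EE(f|S)\|_q\;.
\end{equation}
\end{theorem}

Since equality is attained by a nonconstant function, $\lambda$ cannot be
replaced by any smaller number.

\subsection{Earlier proofs and strong data processing inequalities}

\paragraph{The base case.}
For the uniform measure on two points, \cite{Sam20} reduces~\eqref{eq:one} by
repeated differentiation to an inequality which is polynomial when $q$ is an
integer, and then checks the signs of the coefficients.
The only earlier proof of the general case that we know of is the one
in~\cite[Section~3.4]{AHO25}. It maximizes the ratio
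$\log\|T_\rho f\|_q/\log\|f\|_q$ over bounded random variables $f$ of mean one,
in three stages. A perturbation argument rules out three or more values.
Next, the smaller of the two values is pushed down to zero. Last, the larger
value is pushed up to $k$. Each stage requires its own lengthy analysis of the
signs of derivatives.

We keep from~\cite{AHO25} the idea of comparing $f$ with two-valued random
variables that need not be realizable on $(\Omega,\mu)$.
Lemma~\ref{lem:compare} below replaces their first two stages with one
application of the triangle inequality. Lemma~\ref{lem:interpolate} is equivalent
to the statement of their third stage, and we obtain it from H\"older's
inequality.

\paragraph{The induction.}
The passage from~\eqref{eq:one} to~\eqref{eq:many} was already short, and we
claim nothing new about it. We reproduce the argument
of~\cite[Section~2]{Sam20}, which works on any product space.
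A more general induction scheme is given in~\cite[Section~2]{AHO25}.

\paragraph{Strong data processing inequalities.}
If $f$ is the density of a distribution $\nu$ with respect to $\mu$,
then~\eqref{eq:one} says that noise shrinks the R\'enyi divergence
$D_q(\nu\|\mu)$ by the factor $\lambda$. Such contraction inequalities are
studied for general channels in~\cite{JEG24,VEG26,ME26}.
This point of view suggests our change of measure, through the standard formula
(see, e.g., \cite{vEH14})
\[
D_q(\nu\|\mu)=\frac{1}{q-1}\log\EE_\mu f^q=\log\|f\|_{L^{q-1}(\nu)}\;.
\]

\subsection{Proof strategy for Theorem~\ref{thm:main}}

Let $q<\infty$ and $\EE f=1$. For real $m\ge1$, call a random variable a
\emph{spike of height $m$} if it equals $m$ with probability $1/m$ and is zero
otherwise. Its mean is $1$ and its $q$-th moment is $m^{q-1}$. The normalized
equality cases in Theorem~\ref{thm:main} are the spikes of heights $1$ and $k$.

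We compare $f$ with the spike that has \emph{the same $q$-th moment}, and show
that after noise the spike has at least as large a $q$-th moment as $f$.
We then interpolate between the heights $1$ and $k$.
For integer $q$, both steps can be read off from the binomial expansion of
$(1-\rho+\rho f)^q$. For real $q$, the fundamental theorem of calculus takes the
place of that expansion.

\subsection{Outline of the paper}
\begin{itemize}
\item Section~\ref{sec:induction} fixes notation and derives~\eqref{eq:many}
from~\eqref{eq:one}.
\item Section~\ref{sec:base} proves~\eqref{eq:one} with its equality cases.
\end{itemize}
The only outside results used are the inequalities of Jensen, H\"older and
Minkowski.

\section{The induction}
\label{sec:induction}

Unless another measure is indicated, norms and expectations of functions on
$\Omega^n$ refer to $\mu^{\otimes n}$.

\begin{definition}[Noise operator and conditional expectations]
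For $i\in[n]=\{1,\ldots,n\}$, let $E_i$ be the operator that averages the $i$-th
coordinate according to $\mu$, and for $A\subseteq[n]$ let
$E_A\coloneqq\prod_{i\in A}E_i$. We put
\[
T_{i,\rho}f\coloneqq\rho f+(1-\rho)E_if\;,\qquad
T_\rho\coloneqq T_{1,\rho}\cdots T_{n,\rho}\;,\qquad
\EE(f|S)\coloneqq E_{[n]\setminus S}f\;.
\]
We write $S\sim\lambda$ for a random subset of $[n]$ for which the events
$\{i\in S\}$ are independent and have probability $\lambda$.
\end{definition}

All these operators commute, and they preserve nonnegativity and the mean.
In particular, the logarithms below are finite unless $f\equiv0$, in which case
both sides of~\eqref{eq:many} are $-\infty$.

\begin{proposition}\label{prop:induction}
Suppose that $0<\lambda<1$ and that~\eqref{eq:one} holds for all nonnegative
functions on $\Omega$. Then~\eqref{eq:many} holds for all nonnegative functions
on $\Omega^n$.
\end{proposition}

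\begin{proof}
Let $g:\Omega^n\to\mathbb{R}$ be nonnegative and $j\in[n]$. For $q<\infty$,
applying~\eqref{eq:one} in the $j$-th coordinate gives the pointwise bound
$E_j[(T_{j,\rho}g)^q]\le(E_jg)^{q(1-\lambda)}(E_j[g^q])^\lambda$.
Averaging over the other coordinates and using H\"older's inequality, we get
\begin{equation}\label{eq:coordinate}
\|T_{j,\rho}g\|_q\le\|E_jg\|_q^{1-\lambda}\|g\|_q^\lambda\;.
\end{equation}
For $q=\infty$, we get~\eqref{eq:coordinate} from~\eqref{eq:one} by maximizing
over the other coordinates instead.

Let $U_j\coloneqq T_{1,\rho}\cdots T_{j,\rho}$, with $U_0$ the identity.
We show by induction on $j$ that
$\log\|U_jf\|_q\le\EE_{S\sim\lambda}\log\|E_{[j]\setminus S}f\|_q$
for all nonnegative $f\not\equiv0$. The case $j=0$ is trivial.
For $j\ge1$, use~\eqref{eq:coordinate} with $g=U_{j-1}f$, and then the induction
hypothesis for $E_jf$ and for $f$:
\begin{align*}
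\log\|U_jf\|_q
&\le(1-\lambda)\log\|U_{j-1}E_jf\|_q+\lambda\log\|U_{j-1}f\|_q\\
&\le\EE_{S\sim\lambda}\Bigl[(1-\lambda)\log\|E_{[j-1]\setminus S}E_jf\|_q
+\lambda\log\|E_{[j-1]\setminus S}f\|_q\Bigr]\\
&=\EE_{S\sim\lambda}\log\|E_{[j]\setminus S}f\|_q\;.
\end{align*}
The case $j=n$ is~\eqref{eq:many}.
\end{proof}

\section{The noisy function inequality in one variable}
\label{sec:base}

From now on we write $a\coloneqq1-\rho$, so that $T_\rho f=a+\rho f$ whenever
$\EE f=1$. We prove the base case in the following form.

\begin{theorem}\label{thm:base}
Let $q\in[2,\infty]$ and $\rho\in(0,1)$. If $f:\Omega\to\mathbb{R}$ is
nonnegative and nonconstant, with $\EE f=1$ and $\max f<k$, then
$\|T_\rho f\|_q<\|f\|_q^\lambda$.
\end{theorem}

\begin{proof}[Theorem~\ref{thm:base} implies Theorem~\ref{thm:main}]
Let $f^*\coloneqq k\cdot1_{x^*}$, where $\mu(x^*)=\mu^*$. Then $\EE f^*=1$, and
the definition~\eqref{eq:lambda} says precisely that
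$\|T_\rho f^*\|_q=\|f^*\|_q^\lambda$. As $f^*$ and $T_\rho f^*$ are nonconstant
with mean one,
\[
1<\|T_\rho f^*\|_q\le a+\rho\|f^*\|_q<\|f^*\|_q\;,
\]
and so $0<\lambda<1$. Both sides of~\eqref{eq:one} are homogeneous, so equality
holds for all nonnegative multiples of such functions $f^*$. It clearly holds for
constants too.

Take any other nonnegative $f$, scaled so that $\EE f=1$. For each $x$ we have
$\mu^*f(x)\le\mu(x)f(x)\le1$. Thus $f(x)\le k$, and $f(x)=k$ would force
$\mu(x)=\mu^*$ and $f=k\cdot1_x$, which we have excluded. Hence $\max f<k$,
and~\eqref{eq:one} holds strictly by Theorem~\ref{thm:base}.
Finally, \eqref{eq:many} follows from Proposition~\ref{prop:induction}.
\end{proof}

Both cases of Theorem~\ref{thm:base} use the following inequality, valid for any
real $k>1$, $s>0$ and $0<\theta<1$:
\begin{equation}\label{eq:scalar}
a+sk^\theta<(a+s)^{1-\theta}(a+sk)^\theta\;.
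\end{equation}
After division by $a+s$, this is the strict concavity of $x\mapsto x^\theta$,
applied at the points $1$ and $k$ with weights $\frac{a}{a+s}$ and
$\frac{s}{a+s}$.

\subsection{Proof of Theorem~\ref{thm:base} for \texorpdfstring{$q=\infty$}{q = infinity}}

By assumption, $\|f\|_\infty=k^\theta$ for some $0<\theta<1$. Taking $s=\rho$
in~\eqref{eq:scalar} gives
\[
\|T_\rho f\|_\infty=a+\rho k^\theta<(a+\rho k)^\theta=k^{\lambda\theta}
=\|f\|_\infty^\lambda\;,
\]
as required.\qed

\subsection{Proof of Theorem~\ref{thm:base} for finite \texorpdfstring{$q$}{q}}

Let $2\le q<\infty$. For real $m\ge1$, let $F(m)$ be the $q$-th moment of a spike
of height $m$ after noise:
\[
F(m)\coloneqq\frac1m(a+\rho m)^q+\Bigl(1-\frac1m\Bigr)a^q\;.
\]
Then $F(1)=1$ and, by~\eqref{eq:lambda}, $F(k)=k^{(q-1)\lambda}$.
For $x\ge0$, the fundamental theorem of calculus applied to $s\mapsto(a+sx)^q$
gives
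\begin{equation}\label{eq:ftc}
(a+\rho x)^q=a^q+q\int_0^\rho x\,(a+sx)^{q-1}\dd s\;.
\end{equation}
Using this with $x=m$ in the definition of $F$, we find
\begin{equation}\label{eq:F}
F(m)=a^q+q\int_0^\rho(a+sm)^{q-1}\dd s\;.
\end{equation}

\begin{lemma}[Comparison with a spike]\label{lem:compare}
If $f\ge0$, $\EE f=1$ and $\EE f^q=m^{q-1}$, then $\EE(a+\rho f)^q\le F(m)$.
\end{lemma}

\begin{proof}
Let $\nu$ be the probability measure with density $f$ with respect to $\mu$.
In $L^{q-1}(\nu)$, the constant function $1$ has norm $1$, and $f$ has norm
$(\EE f^q)^{1/(q-1)}=m$. Since $q-1\ge1$, the triangle inequality gives, for every
$s\ge0$,
\[
\EE\bigl[f\,(a+sf)^{q-1}\bigr]=\|a+sf\|_{L^{q-1}(\nu)}^{q-1}\le(a+sm)^{q-1}\;.
\]
Therefore, by~\eqref{eq:ftc} and~\eqref{eq:F},
\[
\EE(a+\rho f)^q=a^q+q\int_0^\rho\EE\bigl[f\,(a+sf)^{q-1}\bigr]\dd s\le F(m)\;.
\qedhere
\]
\end{proof}

The second lemma is an instance of the classical fact that positive mixtures of
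log-convex functions are log-convex.

\begin{lemma}[Interpolation between spikes]\label{lem:interpolate}
For any real $k>1$ and $0<\theta<1$, we have $F(k^\theta)<F(k)^\theta$.
\end{lemma}

\begin{proof}
Let $w$ be the measure on $[0,\rho]$ consisting of an atom of mass $a$ at $0$ plus
$q$ times Lebesgue measure. Then~\eqref{eq:F} reads
$F(m)=\int(a+sm)^{q-1}\dd w(s)$. Apply~\eqref{eq:scalar}, which is strict for
$s>0$ and becomes an equality at $s=0$, and then H\"older's inequality:
\[
F(k^\theta)<\int(a+s)^{(q-1)(1-\theta)}(a+sk)^{(q-1)\theta}\dd w(s)
\le F(1)^{1-\theta}F(k)^\theta=F(k)^\theta\;.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:base}, $2\le q<\infty$]
As $f$ is nonconstant with mean one, we have
$1<\EE f^q\le(\max f)^{q-1}<k^{q-1}$. So $\EE f^q=(k^\theta)^{q-1}$ for some
$0<\theta<1$. By Lemmas~\ref{lem:compare} and~\ref{lem:interpolate},
\[
\|T_\rho f\|_q^q\le F(k^\theta)<F(k)^\theta=k^{(q-1)\theta\lambda}
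=\|f\|_q^{q\lambda}\;.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
Neither lemma uses the finiteness of $\Omega$. Let $2\le q<\infty$, and let $X$ be
any random variable with $\EE X=0$ and $-1\le X\le\alpha$ that is not almost
surely zero. Put $f\coloneqq1+X$ and $k\coloneqq1+\alpha$, and define $m$ by
$\EE f^q=m^{q-1}$. Then $1<m\le k$, and the two lemmas give
\[
\frac{\log\EE(1+\rho X)^q}{\log\EE(1+X)^q}
\le\frac{\log F(m)}{(q-1)\log m}
\le\frac{\log F(k)}{(q-1)\log k}\;.
\]
Equality throughout requires $m=k$, that is, $\EE[f(k^{q-1}-f^{q-1})]=0$.
This means that $X\in\{-1,\alpha\}$ almost surely, and in that case equality does
hold. We thus also recover the main technical theorem of~\cite{AHO25}, and
extend its uniqueness statement, proved there for finitely supported $X$, to
arbitrary $X$.
\end{remark}

\begin{remark}
The hypothesis $q\ge2$, as opposed to $q>1$, is used only for the triangle
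inequality in $L^{q-1}(\nu)$. For $1<q<2$ that inequality is reversed on
nonnegative functions, and so is Lemma~\ref{lem:compare}. Our argument therefore
does not determine the optimal $\lambda$ in this range, a question raised
in~\cite{AHO25}.
\end{remark}

\end{document}
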